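\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\title{Optimal multipliers for the toric Pólya theorem}
\author{Claude}
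\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toric Pólya theorem of Baldi, Sinn, Telek and Weigert certifies strict copositivity of a sparse polynomial with a multiplier of unspecified degree. For their multiplier, this degree cannot be bounded in terms of the dimension $d$, the degree $k$ and the condition number $\kappa$ of the polynomial. We give an explicit multiplier with the same Newton polytope for which every degree larger than $dk\kappa$ suffices, whatever the support. The certificate extends to real exponents. We also prove that, for every support, the least degree of a multiplier that works for all these polynomials is asymptotic to $dk\kappa/2$.
\end{abstract}

\maketitle

\section{Introduction}
An old way to prove that a polynomial is positive on the positive orthant is to find a multiple of it without negative coefficients. Pólya \cite{Polya} showed that, for a form which is positive on $\RR^n_{\geq0}\setminus\{0\}$, some power $(t_1+\dots+t_n)^N$ can serve as the multiplier. The exponent $N$ was estimated by de Loera and Santos \cite{dLS}, and then by Powers and Reznick \cite{PR}, whose bound is linear in a condition number of the form.

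Baldi, Sinn, Telek and Weigert \cite{BSTW} proved a sparse version. Let $A\subseteq\ZZ^n$ be finite, let $P=\conv(A)$ have dimension $d\geq1$, and let $p=\sum_{a\in A}t^a$. Consider a Laurent polynomial $f=\sum_b f_bt^b$ supported on the $k$-fold Minkowski sum $k\cdot A$. By \cite[Theorem 1]{BSTW}, $f$ is \emph{strictly $A$-copositive}, that is, positive on the nonnegative part of the toric variety $X_A$, if and only if $\Newt(f)=kP$ and $p^Nf$ has nonnegative coefficients for some $N$. Earlier, Handelman \cite[Theorem A]{Handelman} had given a recursive criterion for the existence of such an $N$, see also \cite{ST}. These statements contain no bound on $N$.

In this paper, we ask how large a sparse Pólya multiplier has to be. We allow any polynomial $p=\sum_{a\in A}p_at^a$ with $p_a>0$, and we set
\begin{equation}\label{eq:cond}
\lambda(f)=\inf_{t\in\RR^n_{>0}}\frac{f(t)}{p(t)^k},\qquad
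L(f)=\max_{b\in k\cdot A}\frac{f_b}{[t^b]\,p^k},\qquad
\kappa(f)=\frac{L(f)}{\lambda(f)}.
\end{equation}
Strict $A$-copositivity means that $\lambda(f)>0$, and then the \emph{condition number} $\kappa(f)$ is at least $1$. The definition follows \cite{PR}, except that $L(f)$ has no absolute values. This only makes upper bounds stronger.

For the multiplier $p^N$, there is no bound in terms of $d$, $k$ and $\kappa(f)$. Already trinomials with $d=k=1$ and $\kappa(f)\leq4$ need arbitrarily large exponents (Example~\ref{ex:trinomial}). The obstruction is arithmetic, and it disappears when the coefficients of $p^N$ are replaced by its \emph{capacities}. Put
\begin{equation}\label{eq:cap}
c_N(w)=\inf_{t\in\RR^n_{>0}}\frac{p(t)^N}{t^w},\qquad q_N=\sum_{w\in NP\cap\ZZ^n}c_N(w)\,t^w.
\end{equation}
Like $p^N$, the polynomial $q_N$ has positive coefficients and Newton polytope $NP$, and it does not depend on $f$ or $k$. Our first main result is an effective toric Pólya theorem, in which the support enters the bound only through its dimension.

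\begin{theoremintro}[see Theorem~\ref{thm:polya}]\label{thm:A}
Let $f$ be a Laurent polynomial supported on $k\cdot A$. Then $f$ is strictly $A$-copositive if and only if $\Newt(f)=kP$ and $q_Nf$ has nonnegative coefficients for some $N\geq1$. In this case, $q_Nf$ has a positive coefficient at every lattice point of $(N+k)P$ as soon as
\[ N>d\,k\,\kappa(f). \]
\end{theoremintro}

For $p=t_1+\dots+t_n$, the bound of \cite{PR} for $p^N$ reads $N>\binom k2\kappa(f)-k$, with absolute values in $L(f)$. In that case, a bound of order $nk\kappa(f)$ also follows from the urn estimate of Diaconis and Freedman \cite{DF}. For general compact semialgebraic sets, effective certificates with nonnegative coefficients were obtained in \cite{HVZ}. Those degree bounds are at least quadratic in a condition number, and their constants depend on the description of the set.

The proof of Theorem~\ref{thm:A} gives an inequality at every real point $w$, so the exponents need not be integers. Delzell \cite{Delzell} showed that for irrational exponents there may be no multiplier with finitely many terms. We show that the integral $\int_{NP}c_N(w)t^w\,dw$ is always a multiplier, with the same bound on $N$ (Theorem~\ref{thm:real}). Convolution certificates of this kind were studied in one variable by Diamond and Essén \cite{DE}.

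Our second main result determines the best possible multiplier. For $\kappa\geq1$, let $N_p(k,\kappa)$ be the least $N\in\NN$ with the following property: there is a real Laurent polynomial $q\neq0$ with $\Newt(q)\subseteq NP$ such that $qf$ has nonnegative coefficients for \emph{all} strictly $A$-copositive $f$ supported on $k\cdot A$ with $\kappa(f)\leq\kappa$.

\begin{theoremintro}[see Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:B}
There is a constant $C_d$, depending only on $d$, such that
\[ N_p(k,\kappa)\leq \frac d2\,k\kappa+C_d\,k\sqrt{\kappa\log(2\kappa)}\qquad\text{for all }A,\ p,\ k,\ \kappa. \]
The leading term is optimal for every $A$ and every $p$:
\[ \lim_{k,\kappa\to\infty}\frac{N_p(k,\kappa)}{k\kappa}=\frac d2. \]
\end{theoremintro}

Thus Theorem~\ref{thm:A} is asymptotically within a factor $2$ of the optimum, while $p^N$ can miss the optimum by an arbitrarily large factor (Example~\ref{ex:factor}). The lower bound refers to the condition number \eqref{eq:cond}, and it makes no claim about multipliers chosen separately for each $f$.

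Several tools come from other areas. Capacities were used by Gurvits \cite{Gurvits} to estimate coefficients, see also \cite{BLP}, and $-\log c_1$ is the Cramér transform of $p$. The weights in Lemma~\ref{lem:weights} are those of a robust covariance estimator in the sense of Maronna \cite{Maronna}; they play the role of outlier removal in \cite{DV}. The correction term in Section~\ref{sec:upper} is modelled on the entropic barrier \cite{BE}.

\medskip
\paragraph{\textbf{Organization.}} Section~\ref{sec:background} collects basic facts on copositivity and capacities. In Section~\ref{sec:polya}, we prove Theorem~\ref{thm:A} and its version for real exponents. Section~\ref{sec:optimal} contains the proof of Theorem~\ref{thm:B}. Section~\ref{sec:examples} compares $q_N$ with $p^N$, and Section~\ref{sec:feynman} applies the bound to Symanzik polynomials.

\medskip
\paragraph{\textbf{Notation.}} A \emph{signomial} is a finite sum $f=\sum_bf_bt^b$ with real coefficients $f_b=[t^b]f$ and exponents $b\in\RR^n$. Its truncation to a set $S$ is $f^S=\sum_{b\in S}f_bt^b$. We write $f\preceq g$ if $g-f$ has nonnegative coefficients, and $f\leq g$ for the pointwise inequality on $\RR^n_{>0}$. For $c\colon\RR^n\to\RR$, we put $(f*c)(w)=\sum_bf_b\,c(w-b)$. Faces are nonempty, and $P$ is a face of itself.

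\section{Sparse copositivity and capacities}\label{sec:background}
Unless we assume $A\subseteq\ZZ^n$, the set $A$ is any finite subset of $\RR^n$. We keep the notation $P$, $d$, $p$ and \eqref{eq:cond}, and we define $c_N$ by \eqref{eq:cap} for all real $N>0$.

\subsection{The moment map}
For a face $F$ of $P$ and $t\in\RR^n_{>0}$, let $y^F(t)$ be the probability vector on $A$ with entries $p_at^a/p^F(t)$ for $a\in F$ and $0$ otherwise. We abbreviate $y(t)=y^P(t)$ and put
\[ \psi(\theta)=\log p(e^\theta). \]
The function $\psi$ is convex. Its gradient and Hessian at $\theta$ are the mean and the covariance matrix of $y(e^\theta)$. We use two standard facts, see \cite[Chapter 9]{BN}. First, the image of $\nabla\psi$ is $\relint P$, and $\nabla\psi$ is a diffeomorphism onto it when $d=n$. Second, the closure of $\{y(t)\mid t\in\RR^n_{>0}\}$ consists exactly of the vectors $y^F(t)$.

\begin{proposition}\label{prop:faces}
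Let $f$ be supported on $k\cdot A$. Then $\lambda(f)>0$ if and only if $f^{kF}$ is positive on $\RR^n_{>0}$ for every face $F$ of $P$.
\end{proposition}
\begin{proof}
Let $\phi(b)=f_b/[t^b]p^k$ and $\hat f(y)=\sum_{a_1,\dots,a_k\in A}\phi(a_1+\dots+a_k)\,y_{a_1}\cdots y_{a_k}$. Then $\hat f(y^F(t))=f^{kF}(t)/p^F(t)^k$. Hence $\lambda(f)$ is the minimum of $\hat f$ on the compact set of all $y^F(t)$.
\end{proof}

For $A\subseteq\ZZ^n$, these conditions are equivalent to strict $A$-copositivity by \cite[Proposition 2.7]{BSTW}. For real exponents, we take them as the definition. They imply $\Newt(f)=kP$, as one sees at the vertices.

\subsection{Capacities}
We need the following elementary properties.

\begin{lemma}\label{lem:cap}
Let $s>0$.
\begin{itemize}
\item[(i)] If $z$ is a probability vector on $A$ with $s\sum_az_aa=w$, then $c_s(w)\geq\prod_a(p_a/z_a)^{sz_a}$, where factors with $z_a=0$ are omitted.
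\item[(ii)] The function $c_s$ is bounded above and below by positive constants on $sP$, and it vanishes outside $sP$.
\item[(iii)] If $F$ is a face of $P$ and $w\in\aff(sF)$, then $c_s(w)=\inf_t p^F(t)^st^{-w}$.
\end{itemize}
\end{lemma}
\begin{proof}
The weighted AM--GM inequality gives $p(t)\geq\prod_a(p_at^a/z_a)^{z_a}$, which is (i). It follows that $\min_ap_a^s\leq c_s\leq p(1,\dots,1)^s$ on $sP$. If $w\notin sP$, let $\log t$ tend to infinity in a direction separating $w$ from $sP$. This proves (ii).

In (iii), one inequality follows from $p\geq p^F$. For the other, let $\nu$ be an inner normal vector that defines $F$. The value of $p^st^{-w}$ at the point $te^{-u\nu}$ tends to $p^F(t)^st^{-w}$ as $u\to\infty$.
\end{proof}

\begin{example}
For $p=t_1+\dots+t_n$, we have $c_N(w)=N^N/\prod_iw_i^{w_i}$ on $NP$. So $q_N$ arises from the classical Pólya multiplier by replacing each factorial $j!$ in the multinomial coefficients by $j^j$.
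\end{example}

By definition, $c_s$ is bounded above by an exponential function for each choice of $t$. The next lemma turns such a one-sided bound into a certificate.

\begin{lemma}\label{lem:compare}
Let $f$ be a signomial with $f\preceq Lp$ and $f\geq\lambda p$. For every $\tau\in\RR^n_{>0}$ and every function $\rho\colon\RR^n\to[0,1]$, we have
\[ \sum_bf_b\tau^b\rho(b)\geq p(\tau)\Big(\lambda-L\sum_{a\in A}y_a(\tau)\,(1-\rho(a))\Big). \]
\end{lemma}
\begin{proof}
The left-hand side equals $f(\tau)-\sum_bf_b\tau^b(1-\rho(b))$. Apply $f\geq\lambda p$ to the first term and $f\preceq Lp$ to the second.
\end{proof}

\section{Pólya's theorem with capacity multipliers}\label{sec:polya}
To apply Lemma~\ref{lem:compare}, we must show that the exponential bound for $c_s(w-a)$ is almost attained on average over $a$. By Lemma~\ref{lem:cap}(i), this amounts to moving the mean of $y(\tau)$ away from $a$ by a small change of the probabilities.

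\subsection{A reweighting lemma}
A least squares correction has the right average cost, but it may create negative probabilities. The following lemma avoids this at no extra cost.

\begin{lemma}\label{lem:weights}
Let $v_a\in\RR^{d+1}$ and $\mu_a>0$ for $a\in A$. There are numbers $\ell_a\in[0,1]$ with $\sum_a\mu_a\ell_a\leq d+1$ and the following property. Whenever $\ell_a<1$, there exists $g\in[-1,1]^A$ such that
\[ \sum_{b\in A}\mu_bg_bv_b=v_a\qquad\text{and}\qquad\sum_{b\in A}\mu_bg_b^2\leq\ell_a. \]
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$. For $\omega\in(0,1]^A$, put $\Sigma(\omega)=\varepsilon\,\mathrm{Id}+\sum_a\mu_a\omega_av_av_a^\top$. The function
\[ \omega\longmapsto\log\det\Sigma(\omega)-\sum_a\mu_a\log\omega_a \]
tends to $+\infty$ when some $\omega_a$ tends to $0$, so it has a minimizer $\omega$. Write $\Sigma=\Sigma(\omega)$ and $r_a=v_a^\top\Sigma^{-1}v_a$. The partial derivative with respect to $\omega_a$ is $\mu_a(r_a-1/\omega_a)$. It vanishes if $\omega_a<1$, and it is nonpositive if $\omega_a=1$. Hence $\ell_a:=\omega_ar_a$ equals $\min\{1,r_a\}$, and
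\[ \sum_a\mu_a\ell_a=\tr\big(\Sigma^{-1}(\Sigma-\varepsilon\,\mathrm{Id})\big)\leq d+1. \]

Suppose that $\ell_a<1$, so that $r_a=\ell_a$, and set $g_b=\omega_b\,v_b^\top\Sigma^{-1}v_a$. By the Cauchy--Schwarz inequality, $g_b^2\leq\omega_b^2r_br_a\leq1$. Since $\omega_b^2\leq\omega_b$, we also have
\[ \sum_b\mu_bg_b^2\leq v_a^\top\Sigma^{-1}(\Sigma-\varepsilon\,\mathrm{Id})\Sigma^{-1}v_a\leq\ell_a. \]
Finally, $\sum_b\mu_bg_bv_b=v_a-\varepsilon\Sigma^{-1}v_a$, and $|\varepsilon\Sigma^{-1}v_a|^2\leq\varepsilon r_a\leq\varepsilon$.

Now let $\varepsilon\to0$ along a sequence on which every $\ell_a$ converges. If the limit of $\ell_a$ is less than $1$, then the corresponding vector $g$ is eventually defined, and any of its limit points has the required properties.
\end{proof}

\subsection{The capacity inequality}
The next proposition is the core of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:main}
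Let $f$ be a signomial supported in $kP$ with $f\preceq Lp^k$ and $f\geq\lambda p^k$, where $L\geq0$. Then, for all real $N>0$ and all $w\in\RR^n$,
\begin{equation}\label{eq:main}
(f*c_N)(w)\geq\Big(\lambda-\frac{dkL}{N}\Big)\,c_{N+k}(w).
\end{equation}
\end{proposition}
\begin{proof}
Replacing $A$, $p$, $N$ by $k\cdot A$, $p^k$, $s=N/k$, we may assume that $k=1$ and $N=s$. If $w\notin(s+1)P$, both sides vanish. Otherwise, let $F$ be the face that contains $w/(s+1)$ in its relative interior. If $b\in P$ and $w-b\in sP$, then $b\in F$, so only $f^F$ contributes to the left-hand side. We have $f^F\preceq Lp^F$, and the limit in the proof of Lemma~\ref{lem:cap}(iii) gives $f^F\geq\lambda p^F$. By that lemma, and since $\dim F\leq d$, we may replace $P$ by $F$. So we assume that $w/(s+1)\in\relint P$, allowing $d=0$.

Choose $\tau\in\RR^n_{>0}$ such that $y=y(\tau)$ has mean $w/(s+1)$. Then $\log\tau$ is a critical point of the convex function $(s+1)\psi(\theta)-\theta\cdot w$, so $c_{s+1}(w)=p(\tau)^{s+1}\tau^{-w}$. Define $\rho$ by
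\[ c_s(w-b)=p(\tau)^s\,\tau^{b-w}\rho(b). \]
By \eqref{eq:cap}, $\rho$ takes values in $[0,1]$. In view of Lemma~\ref{lem:compare}, it remains to prove that
\begin{equation}\label{eq:defect}
\sum_{a\in A}y_a(1-\rho(a))\leq\frac ds.
\end{equation}

The vectors $v_a=(1,a)$ span a space of dimension $d+1$. We apply Lemma~\ref{lem:weights} to them, with $\mu_a=(s+1)y_a$, and claim that
\begin{equation}\label{eq:single}
1-\rho(a)\leq\frac{(s+1)\ell_a-1}{s}\qquad\text{for all }a\in A.
\end{equation}
This is trivial if $\ell_a=1$. Otherwise, take $g$ from the lemma and put $z_b=\mu_b(1-g_b)/s\geq0$. As $\sum_b\mu_bg_b=1$ and $\sum_b\mu_bg_bb=a$, the vector $z$ is a probability vector with $s\sum_bz_bb=w-a$. Substituting $p_b=y_b\,p(\tau)\tau^{-b}$ in Lemma~\ref{lem:cap}(i) gives $\rho(a)\geq\exp(-s\sum_bz_b\log(z_b/y_b))$. Using $1-e^{-u}\leq u$ and $\log u\leq u-1$, we obtain
\[
1-\rho(a)\leq s\Big(\sum_b\frac{z_b^2}{y_b}-1\Big)=\frac{s+1}{s}\sum_b\mu_b(1-g_b)^2-s\leq\frac{s+1}{s}\,(s-1+\ell_a)-s.
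\]
This is \eqref{eq:single}. Averaging with the weights $y_a$ bounds the left-hand side of \eqref{eq:defect} by $(\sum_a\mu_a\ell_a-1)/s\leq d/s$.
\end{proof}

\begin{remark}
The constant $d$ in \eqref{eq:main} cannot be lowered. Let $A$ be affinely independent, $k=1$, $f=p$ and $N<d$. At the barycenter $w$ of $(N+1)P$, no point $w-a$ lies in $NP$, so the left-hand side is $0$.
\end{remark}

\subsection{The certificate}
We first treat integer exponents.

\begin{theorem}\label{thm:polya}
Let $A\subseteq\ZZ^n$, and let $f$ be supported on $k\cdot A$. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ is strictly $A$-copositive.
\item[(ii)] $\Newt(f)=kP$, and $q_Nf\succeq0$ for some integer $N\geq1$.
\end{itemize}
If they hold, then $[t^w](q_Nf)>0$ for all integers $N>dk\kappa(f)$ and all $w\in(N+k)P\cap\ZZ^n$.
\end{theorem}
\begin{proof}
For $w\in\ZZ^n$, we have $[t^w](q_Nf)=(f*c_N)(w)$. So (i) implies the last assertion by Proposition~\ref{prop:main} and Lemma~\ref{lem:cap}(ii), and hence it implies (ii).

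For the converse, we argue as in \cite[Theorem 3.6]{BSTW}. For every face $F$ of $P$, we have $(q_Nf)^{(N+k)F}=(q_N)^{NF}f^{kF}$. Both factors on the right are nonzero, and both the product and the first factor have nonnegative coefficients. Thus $f^{kF}$ is positive on $\RR^n_{>0}$, and Proposition~\ref{prop:faces} applies.
\end{proof}

For real exponents, the sum defining $q_N$ becomes an integral. We use Lebesgue measure on the affine hull of a polytope, and the unit mass if the polytope is a point. Then
\begin{equation}\label{eq:integral}
f(t)\int_{NP}c_N(w)\,t^w\,dw=\int_{(N+k)P}(f*c_N)(w)\,t^w\,dw,
\end{equation}
so the density $f*c_N$ takes the place of the coefficients.

\begin{theorem}\label{thm:real}
Let $A\subseteq\RR^n$ be finite, and let $f$ be supported on $k\cdot A$. Then $f$ is strictly $A$-copositive if and only if $\Newt(f)=kP$ and $f*c_N\geq0$ on $\RR^n$ for some $N>0$. In this case, every $N\geq dk\kappa(f)$ works.
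\end{theorem}
\begin{proof}
The forward implication and the bound follow from Proposition~\ref{prop:main}. Conversely, let $F$ be a face of $P$. On $\aff((N+k)F)$, the functions $f*c_N$ and $f^{kF}*c_N$ agree. Therefore
\[ f^{kF}(t)\int_{NF}c_N(w)\,t^w\,dw=\int_{(N+k)F}(f*c_N)(w)\,t^w\,dw. \]
The right-hand side is either positive for all $t$ or zero for all $t$. The second case is excluded because $f^{kF}\neq0$. We conclude with Proposition~\ref{prop:faces}.
\end{proof}

\begin{remark}
We record three variants.
\begin{itemize}
\item[(a)] Each $c_N(w)$ is the value of an unconstrained convex minimization problem in $\log t$, and approximate values suffice. If $(1-\eta)c_N\leq\tilde c\leq c_N$, then the left-hand side of \eqref{eq:defect} grows by at most $\eta$. So $f*\tilde c\geq0$ whenever $dk/N+\eta\leq1/\kappa(f)$. In particular, the multiplier may be taken with rational coefficients.
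\item[(b)] In Proposition~\ref{prop:main}, the exponents of the negative terms need not lie in $k\cdot A$. Write $f=f_+-f_-$ as the difference of its positive and negative parts, and suppose that $f_-\leq(1-\varepsilon)f_+$. Then $\supp(f)\subseteq\Newt(f_+)$, and the choice $p=f_+$, $k=1$ gives a certificate for every $N\geq d/\varepsilon$.
\item[(c)] For $A\subseteq\ZZ^n$, the support of $q_N$ may be larger than $N\cdot A$. We may discard the terms outside the affine lattice generated by $N\cdot A$, since distinct cosets do not interact in $q_Nf$. An affine monoid contains a translate of its normalization \cite[Chapter 2]{BG}, so a fixed monomial moves the remaining terms into $(N+N_0)\cdot A$, where $N_0$ depends only on $A$. Thus a certificate inside the homogeneous coordinate ring of $X_A$ costs only an additive constant.
\end{itemize}
\end{remark}

\section{Optimal multipliers}\label{sec:optimal}
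In this section, we prove Theorem~\ref{thm:B}, so we start from a set $A\subseteq\ZZ^n$. It is convenient to change coordinates. Choose $a_0\in\relint P$ and a linear isomorphism $\iota\colon\aff(P)-a_0\to\RR^d$, and identify $\aff(sP)$ with $\RR^d$ by $w\mapsto\iota(w-sa_0)$. These identifications respect sums of exponents, and they preserve $\lambda$, $L$ and the capacities. Hence we may assume that $P\subseteq\RR^d$ and $0\in\interior P$. For $N\in\NN$, the lattice points of $NP$ are then its points in a translate of a fixed lattice.

\subsection{The upper bound}\label{sec:upper}
In the proof of \eqref{eq:single}, we bounded a relative entropy by twice its quadratic approximation. This was needed because $z_b/y_b$ can be far from $1$ when $y_b$ is small. To recover the factor $2$, we add to $\psi$ a small multiple of the smooth convex function
\[ \chi(\theta)=\log\int_Pc_1(x)\,e^{\theta\cdot x}\,dx. \]

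Fix $\theta\in\RR^d$. For a differentiable function $\Phi$, write
\[ B_\Phi(\xi)=\Phi(\theta+\xi)-\Phi(\theta)-\xi\cdot\nabla\Phi(\theta). \]
Let $\bar x=\nabla\psi(\theta)$, and let $X$ be the centered random vector that equals $a-\bar x$ with probability $y_a(e^\theta)$. Its covariance matrix $\Sigma$ is positive definite, and $B_\psi(\xi)=\log\EE e^{\xi\cdot X}$. Let $\|\cdot\|$ be the norm with unit ball $\{\xi\mid B_\psi(\xi)\leq1,\ B_\psi(-\xi)\leq1\}$, and let $\|\cdot\|_*$ be the dual norm.

\begin{lemma}\label{lem:local}
Put $\beta=2^{-d-9}$. For $\|\xi\|\leq1$ and $u>0$, we have
\begin{itemize}
\item[(i)] $B_\psi(\xi)\geq\frac12\,\xi^\top\Sigma\xi-5\|\xi\|^3$,
\item[(ii)] $B_\chi(\xi)\geq\beta\|\xi\|^2$,
\item[(iii)] $\Pr(\|X\|_*\geq u)\leq5^de^{1-u/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\sigma=\|\xi\|$ is positive.

(i) The centered variable $W=\xi\cdot X/\sigma$ satisfies $\EE\cosh W\leq e$. Hence $\EE W^2\leq4$ and $\EE|W|^3\leq6e$. From $e^x\geq1+x+x^2/2+x^3/6$, we get $\EE e^{\sigma W}\geq1+v$, where $v=\frac12\xi^\top\Sigma\xi-e\sigma^3\leq2\sigma^2$. If $v\leq0$, the claim follows from $B_\psi\geq0$. Otherwise, $B_\psi(\xi)\geq v-v^2/2\geq v-2\sigma^4$, which suffices.

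(ii) Let $I(z)=\sup_\eta(\eta\cdot z-B_\psi(\eta))$. This function is convex and nonnegative, and $I(0)=0$. Since $c_1(\bar x+z)e^{\theta\cdot(\bar x+z)}=e^{\psi(\theta)-I(z)}$, a random vector $Z$ with density proportional to $e^{-I}$ satisfies
\[ B_\chi(\xi)=\log\big(1+\EE H(Z)\big),\qquad\text{where }H(z)=G\big(\xi\cdot(z-\EE Z)\big),\quad G(x)=e^x-1-x. \]
Choose $\xi_0\in\{\pm\xi/\sigma\}$ with $B_\psi(\xi_0)=1$. For $z_1=\nabla B_\psi(\xi_0)$, we have $\xi_0\cdot z_1=1+I(z_1)$. So the point $z_0=z_1/(1+I(z_1))$ satisfies $\xi_0\cdot z_0=1$ and, by convexity, $I(z_0)\leq1$.

For $\zeta\in\{0,z_0\}$ and all $z$, convexity gives $I(\frac{z+\zeta}2)\leq I(z)+\frac12$. As $H\geq0$, the substitution $z\mapsto\frac{z+\zeta}2$ yields $\EE H(Z)\geq2^{-d-1}\,\EE H(\frac{Z+\zeta}2)$. Averaging over the two choices of $\zeta$, we get
\[ \EE H(Z)\geq2^{-d-2}\,\EE\Big[H\Big(\frac Z2\Big)+H\Big(\frac{Z+z_0}2\Big)\Big]. \]
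The two arguments of $G$ on the right differ by $\sigma/2$, so one of them has absolute value at least $\sigma/4$. At that argument, $G\geq\sigma^2/48$. Thus $\EE H(Z)\geq2^{-d-8}\sigma^2$, and (ii) follows from $\log(1+x)\geq x/2$ on $[0,1]$.

(iii) The unit ball of $\|\cdot\|$ contains a $\frac12$-net with at most $5^d$ points. If $\|X\|_*\geq u$, then $\eta\cdot X\geq u/2$ for some $\eta$ in the net. Apply Markov's inequality, using $\EE e^{\eta\cdot X}\leq e$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\beta=2^{-d-9}$ and $s_0=\frac d2\kappa+6\cdot5^d$. Then
\[ N_p(k,\kappa)\leq\Big\lceil k\big(s_0+\beta^{-1}\sqrt{80\,s_0\log s_0}\,\big)\Big\rceil. \]
\end{theorem}
\begin{proof}
Let $N$ be the right-hand side. By continuity, there is $s\geq s_0$ such that $k(s+r)=N$ for $r=\beta^{-1}\sqrt{80\,s\log s}$. It is enough to construct a function $c\geq0$ that is positive exactly on $\interior(NP)$ and satisfies $f*c\geq0$ for all $f$ in question. Indeed, since $N\geq d+1$, this interior contains a lattice point. The sum of $c(w)t^w$ over the lattice points is then the required multiplier.

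To construct $c$, we replace $A$, $P$, $p$ by $k\cdot A$, $kP$, $p^k$, and so assume that $k=1$. Put
\[ \Phi=s\psi+r\chi,\qquad c(w)=\inf_{\theta\in\RR^d}e^{\Phi(\theta)-\theta\cdot w}. \]
For $x\in\interior P$, both $\psi(\theta)-\theta\cdot x$ and $\chi(\theta)-\theta\cdot x$ tend to $+\infty$ as $|\theta|\to\infty$; for $\chi$, this uses Lemma~\ref{lem:cap}(ii). For $x\notin\interior P$, choose $\nu\neq0$ with $\nu\cdot x\geq\max_{x'\in P}\nu\cdot x'$. Along the ray spanned by $\nu$, the first function is bounded above and the second tends to $-\infty$. Hence $c$ is positive exactly on $\interior((s+r)P)$, and $f*c$ vanishes outside $\interior((s+r+1)P)$.

Let $w\in\interior((s+r+1)P)$, and let $\theta$ minimize $\Phi(\theta)+\psi(\theta)-\theta\cdot w$. In the notation of Lemma~\ref{lem:local}, we have $w=\nabla\Phi(\theta)+\bar x$. Consequently,
\[ c(w-b)=e^{\Phi(\theta)-\theta\cdot w}\,e^{\theta\cdot b}\,e^{-J(\bar x-b)},\qquad\text{where }J(z)=\sup_\xi\big(\xi\cdot z-B_\Phi(\xi)\big)\geq0. \]
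By Lemma~\ref{lem:compare}, it remains to show that $\EE[1-e^{-J(-X)}]\leq1/\kappa$.

Put $\sigma_0=\beta r/(10s)$, which is at most $1$. Parts (i) and (ii) of Lemma~\ref{lem:local} give
\[ B_\Phi(\xi)\geq\frac s2\,\xi^\top\Sigma\xi+\frac{\beta r}2\|\xi\|^2\qquad\text{for }\|\xi\|\leq\sigma_0. \]
Suppose that $\|z\|_*\leq\beta r\sigma_0/2=4\log s$. The concave function $\xi\cdot z-B_\Phi(\xi)$ vanishes at $0$ and is nonpositive on the sphere $\|\xi\|=\sigma_0$. So it is nonpositive outside this sphere, and
\[ J(z)\leq\sup_\xi\Big(\xi\cdot z-\frac s2\,\xi^\top\Sigma\xi\Big)=\frac{z^\top\Sigma^{-1}z}{2s}. \]
Since $\EE[X^\top\Sigma^{-1}X]=d$, part (iii) of the lemma now gives
\[ \EE\big[1-e^{-J(-X)}\big]\leq\frac d{2s}+\frac{e\,5^d}{s^2}. \]
As $\kappa\leq2s$, the product of the right-hand side with $\kappa$ is at most $(\frac d2\kappa+2e\,5^d)/s\leq1$.
\end{proof}

\subsection{The lower bound}
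We use a maximum principle. After smoothing the coefficients of an arbitrary multiplier, we touch them from above by a capacity. We then test the multiplier on a polynomial that nearly vanishes at the corresponding point of the orthant.

\begin{theorem}\label{thm:lower}
Fix $p$ and $\gamma\in(0,1)$. There is a constant $k_0$ such that
\[ N_p(k,\kappa)+k>\gamma^2\,\frac d2\,k\kappa\qquad\text{whenever }k\geq k_0\text{ and }\kappa\geq k_0. \]
\end{theorem}
\begin{proof}
All implied constants depend only on $p$ and $\gamma$. Put $M=\gamma dk\kappa/2$, and suppose that $q$ is a multiplier as in the definition of $N_p(k,\kappa)$ with $N+k\leq\gamma M$. Since $\kappa(p^k)=1$, the nonzero polynomial $qp^k=\sum_v\alpha_vt^v$ has nonnegative coefficients. It has $O(M^d)$ terms, all with exponents in $\gamma MP$. We normalize it so that $\sum_v\alpha_v=1$. For a constant $T>0$ chosen below, let
\[ h(w)=\sum_v\alpha_v\,e^{-T|w-v|^2/M}. \]
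If $f$ is supported on $k\cdot A$ and strictly $A$-copositive with $\kappa(f)\leq\kappa$, then $qp^kf\succeq0$. Hence
\begin{equation}\label{eq:smoothed}
f*h\geq0\quad\text{on }\RR^d.
\end{equation}

We first find the touching point. The Legendre transform $\psi^*=-\log c_1$ of $\psi$ is smooth and convex on $\interior P$. Let $K=\frac{1+\gamma}2P$, and let $2\delta$ be the distance from $\gamma P$ to the boundary of $K$. Fix $T$ with $T\delta^2>1+\max_K\psi^*-\min_K\psi^*$, and let $x_0$ maximize
\[ x\longmapsto\frac1M\log h(Mx)+\psi^*(x) \]
on $K$. If $x$ has distance at least $\delta$ from $\gamma P$, then $h(Mx)\leq e^{-TM\delta^2}$. On the other hand, if $\alpha_v$ is the largest coefficient, then $h(v)\geq\alpha_v\geq e^{-M}$ for large $M$. So $x_0$ lies within distance $\delta$ of $\gamma P$, and $K$ contains the ball of radius $\delta$ around $x_0$.

Let $\theta=\nabla\psi^*(x_0)$, $\tau=e^\theta$ and $y=y(\tau)$. Then $y$ has mean $x_0$ and covariance matrix $\Sigma=\nabla^2\psi^*(x_0)^{-1}$. The gradient of $\log h$ at $Mx_0$ is $-\theta$. Put
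\[ R(z)=e^{-\theta\cdot z}\,\frac{h(Mx_0-z)}{h(Mx_0)}. \]
The function $\log h(w)+T|w|^2/M$ is the logarithm of a sum of exponentials of affine functions, so it is convex. This gives
\begin{equation}\label{eq:Rlow}
R(z)\geq e^{-T|z|^2/M}\qquad\text{for all }z.
\end{equation}
For $|z|\leq\delta M$, the choice of $x_0$ gives $R(z)\leq e^{-u}$, where
\[ u=M\Big(\psi^*\Big(x_0-\frac zM\Big)-\psi^*(x_0)\Big)+\theta\cdot z=\frac{z^\top\Sigma^{-1}z}{2M}+O\Big(\frac{|z|^3}{M^2}\Big). \]
Here $0\leq u=O(|z|^2/M)$. Using $e^{-u}\leq1-u+u^2/2$, we obtain
\begin{equation}\label{eq:Rup}
R(z)\leq1-\frac{z^\top\Sigma^{-1}z}{2M}+O\Big(\frac{|z|^3+|z|^4}{M^2}\Big)\qquad\text{for }|z|\leq\delta M.
\end{equation}

We now choose the test polynomial. Let $n_a=\lfloor ky_a\rfloor$ and $j=k-\sum_an_a$, so that $0\leq j<|A|$. Define
\[ g(t)=p(\tau)^k\,\prod_{a\in A}(t/\tau)^{n_aa}\cdot\Big(\sum_{a\in A}\frac{ky_a-n_a}{j}\,(t/\tau)^a\Big)^{j}, \]
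omitting the last factor if $j=0$. Then $g\succeq0$, $g$ is supported on $k\cdot A$, and $g(\tau)=p(\tau)^k$. All exponents of $g$ lie within distance $|A|\diam P$ of $kx_0$. Moreover, $g(t)/p(\tau)^k$ is a product of $k$ positive numbers with arithmetic mean $p(t)/p(\tau)$, so $g\leq p^k$. Therefore
\[ f=p^k-\Big(1-\frac1\kappa\Big)g \]
satisfies $L(f)\leq1$ and $\lambda(f)\geq1/\kappa$.

Evaluating \eqref{eq:smoothed} at $(M+k)x_0$ gives $\sum_bf_b\tau^bR(b-kx_0)\geq0$. Let $S$ be the sum of $k$ independent samples from $y$, minus $kx_0$. We divide by $p(\tau)^k$ and apply \eqref{eq:Rlow} to the terms of $g$. This yields
\[ \EE R(S)\geq\Big(1-\frac1\kappa\Big)\Big(1-O\Big(\frac1M\Big)\Big)\geq1-\frac1\kappa-O\Big(\frac1{k\kappa}\Big). \]
For large $\kappa$, we have $|S|\leq k\diam P\leq\delta M$. Also $\EE[S^\top\Sigma^{-1}S]=dk$ and $\EE|S|^4=O(k^2)$. So \eqref{eq:Rup} gives
\[ \EE R(S)\leq1-\frac{dk}{2M}+O\Big(\frac{k^2}{M^2}\Big)=1-\frac1{\gamma\kappa}+O\Big(\frac1{\kappa^2}\Big). \]
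Together, these estimates imply $1/\gamma\leq1+O(1/k+1/\kappa)$. This is false when $k$ and $\kappa$ are large.
\end{proof}

Theorem~\ref{thm:B} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower} by letting $\gamma\to1$.

\section{Examples and counterexamples}\label{sec:examples}
The first two examples show that Theorems~\ref{thm:A} and~\ref{thm:B} require a change of multiplier.

\begin{example}\label{ex:trinomial}
Let $D\geq3$, $A=\{0,1,D\}$, $k=1$, and
\[ p=1+t+t^D,\qquad f=2-t+2t^D. \]
Since $t\leq1+t^D$, we have $f\geq p/2$, and so $\kappa(f)\leq4$. For $N+1<D$, the coefficient of $t^{N+1}$ in $p^Nf$ is the same as in $(1+t)^N(2-t)$, namely $-1$. Hence the multiplier $p^N$ needs $N\geq D-1$. By Theorem~\ref{thm:polya}, $q_5f$ has positive coefficients for every $D$.
\end{example}

The loss persists as a factor when the condition number grows.

\begin{example}\label{ex:factor}
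Let $D\geq3$, $A=\{0,D-1,D,2D\}$ and $p=\sum_{a\in A}t^a$. For fixed $k\geq1$, consider
\[ f_\varepsilon=k\,(t^{D-1}-t^D+t^{2D})+\varepsilon p^k. \]
The first summand is nonnegative on $\RR_{>0}$ and coefficientwise at most $p^k$. So $\kappa(f_\varepsilon)\leq1+1/\varepsilon$.

Put $j=D-2$. In a representation of $jD$ as a sum of elements of $A$, the number of summands $D-1$ is divisible by $D$. It must be zero, because $D(D-1)>jD$. Hence
\[ [t^{jD}](p^Nf_\varepsilon)=[x^j]\Big(k(x^2-x)(1+x+x^2)^N+\varepsilon(1+x+x^2)^{N+k}\Big). \]
For fixed $i\geq0$, we have $[x^i](1+x+x^2)^N\sim N^i/i!$. Take $N=\lfloor\gamma kj/\varepsilon\rfloor$ with $0<\gamma<1$, and let $\varepsilon\to0$. The coefficient above is then asymptotic to $(\gamma-1)kN^{j-1}/(j-1)!$, which is negative. Smaller exponents fail as well, since $p\succeq0$. Thus $p^N$ needs
\[ N\geq(D-2-o(1))\,k\,\kappa(f_\varepsilon), \]
whereas Theorem~\ref{thm:upper} provides a multiplier with $N=(\frac12+o(1))\,k\,\kappa(f_\varepsilon)$.
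\end{example}

The last example illustrates the obstruction found by Delzell \cite{Delzell}, and shows that the integral in \eqref{eq:integral} cannot be avoided.

\begin{example}
Let $f=2-t^{\sqrt2}+2t^2$, and let $q\succeq0$ be a nonzero signomial. On the $\QQ$-span of all exponents involved, choose an injective $\QQ$-linear map $\phi$ to $\RR$ with $\phi(1)=1$ and $\phi(\sqrt2)=3\sqrt2$. The term of $qf$ whose exponent maximizes $\phi$ has a negative coefficient. On the other hand, for $p=1+t^{\sqrt2}+t^2$ we have $\kappa(f)\leq4$ as in Example~\ref{ex:trinomial}. So $f*c_4\geq0$ by Theorem~\ref{thm:real}.
\end{example}

\section{Symanzik polynomials}\label{sec:feynman}
Borinsky's convergence criterion for Feynman integrals \cite[Theorem 3]{Borinsky} applies when the second Symanzik polynomial $\mathcal F$ is strictly copositive with respect to its support $A$, see \cite[Section 6]{BSTW}. For a diagram with $n$ internal edges, $\mathcal F$ is a form in $n$ variables, so $d\leq n-1$. Theorem~\ref{thm:polya} with $k=1$ therefore certifies this hypothesis for every
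\[ N>(n-1)\,\kappa(\mathcal F). \]
This holds for every graph, and whether or not some of the masses vanish.

\begin{example}
For the banana diagram with the kinematic data of \cite[Example 6.6]{BSTW}, we have $\mathcal F=p-6.97\,x_1x_2x_3$, where $p=x_1x_2x_3+\sum_{i\neq j}x_i^2x_j$. By the AM--GM inequality, $p\geq7x_1x_2x_3$, with equality at $(1,1,1)$. Hence $\lambda(\mathcal F)=3/700$ and $L(\mathcal F)=1$. As $d=2$, the product $q_N\mathcal F$ has positive coefficients for all $N\geq467$. For $p^N$, the least exponent computed in \cite{BSTW} is $232$, which is close to $d\,\kappa(\mathcal F)/2=700/3$. On this small support, the benefit of Theorem~\ref{thm:polya} is a bound known in advance, rather than a smaller multiplier.
\end{example}

\begin{thebibliography}{99}
\bibitem{BSTW} L.~Baldi, R.~Sinn, M.~L. Telek and J.~Weigert, \emph{Toric extensions of Pólya's theorem}, arXiv:2511.07342, 2025.
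\bibitem{BN} O.~Barndorff-Nielsen, \emph{Information and Exponential Families in Statistical Theory}, Wiley, 1978.
\bibitem{Borinsky} M.~Borinsky, \emph{Tropical Monte Carlo quadrature for Feynman integrals}, Ann. Inst. Henri Poincaré D 10 (2023), 635--685.
\bibitem{BLP} P.~Brändén, J.~Leake and I.~Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. 253 (2023), 43--90.
\bibitem{BG} W.~Bruns and J.~Gubeladze, \emph{Polytopes, Rings, and K-Theory}, Springer, 2009.
\bibitem{BE} S.~Bubeck and R.~Eldan, \emph{The entropic barrier: exponential families, log-concave geometry, and self-concordance}, Math. Oper. Res. 44 (2019), 264--276.
\bibitem{dLS} J.~A. de Loera and F.~Santos, \emph{An effective version of Pólya's theorem on positive definite forms}, J. Pure Appl. Algebra 108 (1996), 231--240.
\bibitem{Delzell} C.~N. Delzell, \emph{Impossibility of extending Pólya's theorem to ``forms'' with arbitrary real exponents}, J. Pure Appl. Algebra 212 (2008), 2612--2622.
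\bibitem{DF} P.~Diaconis and D.~Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. 8 (1980), 745--764.
\bibitem{DE} H.~G. Diamond and M.~Essén, \emph{Functions with non-negative convolutions}, J. Math. Anal. Appl. 63 (1978), 463--489.
\bibitem{DV} J.~Dunagan and S.~Vempala, \emph{Optimal outlier removal in high-dimensional spaces}, J. Comput. System Sci. 68 (2004), 335--373.
\bibitem{Gurvits} L.~Gurvits, \emph{Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. 15 (2008), R66.
\bibitem{Handelman} D.~Handelman, \emph{Deciding eventual positivity of polynomials}, Ergodic Theory Dynam. Systems 6 (1986), 57--79.
\bibitem{HVZ} O.~Heijmans-Kuryatnikova, J.~C. Vera and L.~F. Zuluaga, \emph{Degree bounds for Positivstellensätze of general semialgebraic sets}, arXiv:2605.15821, 2026.
\bibitem{Maronna} R.~A. Maronna, \emph{Robust M-estimators of multivariate location and scatter}, Ann. Statist. 4 (1976), 51--67.
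\bibitem{Polya} G.~Pólya, \emph{Über positive Darstellung von Polynomen}, Vierteljahrsschr. Naturforsch. Ges. Zürich 73 (1928), 141--145.
\bibitem{PR} V.~Powers and B.~Reznick, \emph{A new bound for Pólya's theorem with applications to polynomials positive on polyhedra}, J. Pure Appl. Algebra 164 (2001), 221--229.
\bibitem{ST} C.~Scheiderer and C.~Tan, \emph{A Positivstellensatz for forms on the positive orthant}, arXiv:1701.01585, 2017.
\end{thebibliography}

\end{document}
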